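\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Coin}{Coin}

\begin{document}

\title[Coincidence-free ladders of triods]{Coincidence-free ladders and a triod-like continuum without the fixed point property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct piecewise linear maps $f_n,g_n$, $n\geq 0$, of the simple triod onto itself such that $f_ng_{n+1}=g_nf_{n+1}$ and no pair $(f_n,g_n)$ has a coincidence. Consequently some triod-like continuum has a homeomorphism without fixed points. This solves a problem of Bellamy and answers a question of Hern\'andez-Guti\'errez and Hoehn. It also shows that, for a compact connected polyhedron $P$, all $P$-like continua have the fixed point property if and only if $P$ is a point or an arc.
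\end{abstract}
\maketitle

\section{Introduction.}

Coincidence theorems are a standard way to find fixed points in spaces that are not ANRs. A \emph{ladder} is a sequence of compact connected polyhedra $Y_n$ and maps $f_n,g_n:Y_{n+1}\to Y_n$ with
$$
f_ng_{n+1}=g_nf_{n+1},\qquad n\geq 0 .
$$
It induces the self-map $(x_n)\mapsto (g_n(x_{n+1}))$ of the continuum $\varprojlim (Y_n,f_n)$. A point $(x_n)$ is fixed exactly when each $x_{n+1}$ belongs to
$$
\Coin(f_n,g_n)=\{x:f_n(x)=g_n(x)\}.
$$
If the $Y_n$ are acyclic, the induced map has Lefschetz number $1$, and one asks whether coincidences must occur. In dimension one the answer is known in two opposite situations.

\begin{description}
\item[Case 1] Every $Y_n$ is an arc.
\end{description}

Here the target is a manifold, so the Lefschetz-type theorem of Saveliev applies. A map from any space to an acyclic compact oriented manifold which is nonzero on the top relative homology has a coincidence with every other map \cite[Corollary 5.1]{Sav}. For a map of a connected polyhedron to an arc it suffices to be onto. This property of the arc underlies Hamilton's theorem that arc-like continua have the fixed point property \cite{Ham}; see Holszty\'nski \cite{Hol}.

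\begin{description}
\item[Case 2] The $Y_n$ are trees, with no bound on the number of branch points.
\end{description}

Here coincidences can be avoided. Bellamy \cite{Bel}, answering a question of Bing \cite{Bing}, found a tree-like continuum without the fixed point property. Oversteegen and Rogers \cite{OR1,OR2} obtained such continua from ladders without coincidences. Further examples are due to Minc (see, e.g., \cite{Minc}) and to Hern\'andez-Guti\'errez and Hoehn \cite{HH}, whose maps have bounded valence. Recently Temur \cite{Tem} used these ladders to disprove Horn's coincidence conjecture in Hilbert space. In the ladders of \cite{OR1,OR2,HH} the complexity of the trees grows exponentially.

Between the two lies the case of one fixed tree, the simplest being the \emph{simple triod}, the cone over three points. A continuum is \emph{$P$-like} if for every $\varepsilon>0$ it can be mapped onto $P$ with all fibres of diameter less than $\varepsilon$. Bellamy asked whether a continuum which is triod-like, or $K$-like for some fixed tree $K$, must have the fixed point property; see \cite{Lew}, \cite[Fixed points, Problem 31]{Pearl} and the survey \cite{Hag}. Positive answers under restrictions on the bonding maps were given by Marsh \cite{M1,M2} and Pel\'aez \cite{Pel}. Hern\'andez-Guti\'errez and Hoehn \cite[Question 1]{HH} asked whether a ladder without coincidences can consist of trees with boundedly many branch points, of copies of one tree, or of simple triods.

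We show that it can consist of simple triods. So Bellamy's question has a negative answer, and Hamilton's theorem extends to no nondegenerate polyhedron other than the arc (Corollary \ref{Plike}).

As in \cite{OR1,OR2,HH}, each level of the ladder is mapped into the set $\{(x,y):g_n(x)=f_n(y)\}$ determined by the previous level. The new ingredient is a property of such a relation, which we call flexibility. It is strong enough to produce the next triod, and that triod inherits it. The picture of legs which are permuted while being pushed into a common ray goes back to Bellamy's example. The additional branches that one would expect to need are stored inside arcs, by means of palindromes of the shape studied by Zimin \cite{Zim}. The construction uses only finite combinatorics.

Section \ref{Results} contains the definitions and the statements of Theorems \ref{arrows}--\ref{main}. Theorem \ref{arrows} is proved in Section \ref{Walks}, and Theorem \ref{main} is deduced in Section \ref{MainThm}. Section \ref{Cor} gives the consequences for continua. The proof of Theorem \ref{triod}, which is the heart of the matter, occupies Sections \ref{Brushes}--\ref{TheTriod}.

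\section{Main Results.}\label{Results}

Graphs are finite and simple. Two vertices are \emph{near} if they are equal or adjacent. A map of vertices is \emph{simplicial} if it preserves nearness; it then extends linearly over the edges. Let $[n]$ be the path with vertices $0,1,\dots,n$.

A \emph{walk} in a graph $S$ is a simplicial map $p:[n]\to S$. It is \emph{trivial} if $n=0$, and it is a \emph{loop} if $p(0)=p(n)$. We write $\bar p$ for the reversed walk. If $q$ starts where $p$ ends, $pq$ is the concatenation, and $p$ is an \emph{initial part} of $pq$. A \emph{reparametrization} is a simplicial map $\varphi:[m]\to[n]$ with $\varphi(0)=0$ and $\varphi(m)=n$. It need not be monotone.

A \emph{system} is a graph $S$ with a relation $\to$ on its vertices, such that $x\to x$ never holds, and with two chosen vertices, the \emph{poles}, satisfying
$$
a_0\to a_1\to a_0 .
$$
The index of $a_k$ is read modulo $2$. For walks $p,q$ we write $p\to q$ if there are reparametrizations $\varphi,\psi$ with a common domain such that
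$$
p(\varphi(t))\to q(\psi(t))\quad\text{for all }t .
$$
A walk is \emph{polar} if both of its ends are poles. For $k\geq1$ we write $p\Rightarrow_k q$ if there is a chain of polar walks
$$
p=p_0\to p_1\to\dots\to p_k=q,
$$
and $p\Rightarrow q$ if this holds for some $k$. Along such a chain each end alternates between the two poles.

\begin{definition}
A system is \emph{flexible} if it has a walk $w$ from $a_0$ to $a_1$ such that
\begin{description}
\item[(F1)] $w\Rightarrow_k w$ for all large even $k$, and $w\Rightarrow_k\bar w$ for all large odd $k$;
\item[(F2)] $w\bar w\Rightarrow$ a trivial walk.
\end{description}
\end{definition}

The \emph{system of arrows} $A(S)$ has as vertices the pairs $(x,y)$ with $x\to y$. Two pairs are near if they are near in each coordinate, and
$$
(x,y)\to(x',y')\iff y=x' .
$$
Its poles are $(a_0,a_1)$ and $(a_1,a_0)$.

The next two theorems form the inductive step.

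\begin{theorem}\label{arrows}
If $S$ is flexible, then so is $A(S)$.
\end{theorem}

\begin{theorem}\label{triod}
For every flexible system $S$ there are a flexible system $T$, whose graph is a subdivided simple triod, and a simplicial map $\iota:T\to S$ such that
$$
x\to y\text{ in }T\iff \iota(x)\to\iota(y)\text{ in }S .
$$
\end{theorem}

Applying them alternately gives our main result.

\begin{theorem}[Triod Ladder Theorem]\label{main}
There are simple triods $Y_n$ and piecewise linear surjections $f_n,g_n:Y_{n+1}\to Y_n$ such that, for all $n\geq0$,
$$
f_ng_{n+1}=g_nf_{n+1}\qquad\text{and}\qquad \Coin(f_n,g_n)=\emptyset .
$$
In particular, $\varprojlim(Y_n,f_n)$ is a triod-like continuum without the fixed point property.
\end{theorem}

\section{The Calculus of Walks and Theorem \ref{arrows}.}\label{Walks}

We need the discrete mountain climbing theorem, and include the usual parity proof.

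\begin{lemma}\label{climb}
(cf. \cite{Homma,GPY}) If $\varphi:[m]\to[n]$ and $\psi:[m']\to[n]$ are reparametrizations, then $\varphi\circ\varphi'=\psi\circ\psi'$ for some reparametrizations $\varphi',\psi'$.
\end{lemma}

\begin{proof}
We have to walk from $(0,0)$ to $(m,m')$ through pairs $(i,j)$ with $\varphi(i)=\psi(j)$, changing each coordinate by at most $1$ at a time. This is clear if $n=0$, so let $n>0$.

Suppose first that neither map has equal consecutive values. Join two such pairs if both coordinates differ by exactly $1$. Let $\alpha,\beta$ be the numbers of neighbours of $i$ at which $\varphi$ is larger, respectively smaller, than at $i$. Define $\alpha',\beta'$ in the same way for $j$ and $\psi$. The degree of $(i,j)$ is $\alpha\alpha'+\beta\beta'$. If $i$ and $j$ are both interior, then $\alpha+\beta=\alpha'+\beta'=2$, and the degree is even. If exactly one is an end point, the common value is $0$ or $n$, and the degree is $2$. The remaining pairs are $(0,0)$ and $(m,m')$, and they have degree $1$. So they lie in one component.

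In general, collapse the intervals of constancy and apply the first case. Then restore them, letting one coordinate cross such an interval while the other waits.
\end{proof}

Write $p\equiv q$ if $p\circ\varphi=q\circ\psi$ for some reparametrizations $\varphi,\psi$.

\begin{lemma}\label{calc}
(a) The relation $\equiv$ is an equivalence, and whether $p\to q$ holds depends only on the classes of $p$ and $q$.

(b) Each of the relations $\equiv$, $\to$, $\Rightarrow_k$ is compatible with reversal and concatenation. For instance, $p\to q$ and $p'\to q'$ imply $\bar p\to\bar q$ and, if the products are defined, $pp'\to qq'$.

(c) $p\bar pp\equiv p$.
\end{lemma}

\begin{proof}
Reparametrizations are closed under composition. By Lemma \ref{climb}, two reparametrized copies of a walk can be reparametrized further so as to agree. This gives (a). For (b), reverse or concatenate the reparametrizations. Finally, $p\bar pp$ is a reparametrized copy of $p$.
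\end{proof}

This lemma will be used without reference.

\begin{proof}[Proof of Theorem \ref{arrows}]
If $p\to q$ in $S$, let $\langle p,q\rangle$ denote any walk in $A(S)$ whose coordinates are reparametrized copies of $p$ and $q$. It is polar if $p$ and $q$ are. If $p\to q\to r$, then $\langle p,q\rangle\to\langle q,r\rangle$ for all choices, by Lemma \ref{climb}. Hence a chain of polar walks $p_0\to\dots\to p_{k+1}$ gives
$$
\langle p_0,p_1\rangle\Rightarrow_k\langle p_k,p_{k+1}\rangle .
$$
By (F1) there is a polar walk $w'$ with $w\to w'\Rightarrow w$. Fix $W=\langle w,w'\rangle$. For all large $k$ we have one of the chains
$$
w\to w'\Rightarrow w\Rightarrow_k w\to w',\qquad
w\to w'\Rightarrow w\Rightarrow_k \bar w\to \bar w'.
$$
They give (F1) for $W$, the parity being determined by the ends. By (F2), the chain $w\bar w\to w'\bar w'\Rightarrow w\bar w$ can be continued to two consecutive trivial walks. This gives (F2) for $W$.
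\end{proof}

\section{The Main Theorem.}\label{MainThm}

The induction starts with the following system $T_0$. Its graph is a triod with three legs $A,B,C$ of four edges each. We let $x\to y$ if the distance between $x$ and $y$ is at least $2$. The poles $a_0\in A$ and $a_1\in B$ are at distance $2$ from the centre.

\begin{lemma}\label{base}
$T_0$ is flexible.
\end{lemma}

\begin{proof}
For $i=0,2,4$ let $s_i$ go from $a_0$ to the centre, then $i$ steps into $C$ and back, and then to $a_1$. If $i<j$, then $s_i\to\bar s_j$: the second point goes to depth $j$ in $C$, the first runs through $s_i$, and then the second finishes. The relation $\to$ is symmetric, so after reversal we get $s_i\to\bar s_j$ for all $i\neq j$. Put $w=s_0$. The chains
$$
s_0\to\bar s_2\to s_0,\qquad s_0\to\bar s_2\to s_4\to\bar s_0
$$
of lengths $2$ and $3$ give (F1). Let $q$ go from $a_1$ to the end of $B$ and back. Then $w\bar w\to q$, with the second point waiting at the end of $B$ while the first one moves. Also $q\to$ the trivial walk at $a_0$. This is (F2).
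\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given a flexible system $T_n$, apply Theorem \ref{arrows}, and then Theorem \ref{triod} with $S=A(T_n)$. We get a flexible triod $T_{n+1}$ and a simplicial map
$$
\iota=(f_n,g_n):T_{n+1}\longrightarrow A(T_n).
$$
Thus $f_n,g_n:T_{n+1}\to T_n$ are simplicial, and for vertices $x,y$ of $T_{n+1}$,
$$
f_n(x)\to g_n(x),\qquad\qquad x\to y\iff g_n(x)=f_n(y).
$$
The first statement at level $n+1$ and the second at level $n$ give $g_nf_{n+1}=f_ng_{n+1}$ on vertices. The maps are simplicial, so this holds everywhere.

At each vertex of $T_1$ the values of $f_0$ and $g_0$ are at distance at least $2$. Both maps are nonexpanding, and each point is within $1/2$ of a vertex, so $\Coin(f_0,g_0)=\emptyset$. If $f_{n+1}(z)=g_{n+1}(z)=x$, then $f_n(x)=g_n(x)$. Hence all the coincidence sets are empty.

It remains to make the maps onto. We omit their subscripts, so that $fg=gf$. For fixed $n$ the subtrees $f^kg^k(T_{n+2k})$ of $T_n$ decrease with $k$, so they are eventually equal to a subtree $Y_n$. For large $k$,
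$$
Y_n=f^{k+1}g^{k+1}(T_{n+2k+2})\subset f^{k+1}g^{k}(T_{n+2k+1})\subset f^kg^k(T_{n+2k})=Y_n ,
$$
and the middle term is $f(Y_{n+1})$. Thus $f(Y_{n+1})=Y_n$, and likewise $g(Y_{n+1})=Y_n$. A map of a connected space onto a point or an arc has a coincidence with every other map, by the intermediate value theorem. So $Y_n$ is neither a point nor an arc. Being a subtree of $T_n$, it is a simple triod.
\end{proof}

\section{Corollaries and Remarks.}\label{Cor}

The first corollary uses the device of Fugate and Mohler \cite{FM} for making a map invertible.

\begin{corollary}\label{homeo}
There is a triod-like continuum $X$ with a homeomorphism $h:X\to X$ that has no fixed point.
\end{corollary}

\begin{proof}
Let $X$ be the inverse limit of the triods $Y_0,Y_2,Y_4,\dots$ with the surjective bonding maps $fg$. For $x=(x_n)\in X$, $x_n\in Y_{2n}$, put
$$
h(x)_n=g^2(x_{n+1}),\qquad h'(x)_n=f^2(x_{n+1}).
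$$
These are self-maps of $X$. They are mutually inverse because $f^2g^2(x_{n+2})=x_n$. If $h(x)=x$, then $g(g(x_1))=x_0=f(g(x_1))$, which is impossible.
\end{proof}

\begin{corollary}\label{Plike}
Let $P$ be a compact connected polyhedron. Every $P$-like continuum has the fixed point property if and only if $P$ is a point or an arc. Moreover, the continuum $X$ above is $P$-like whenever $P$ is a tree with a branch point or $\dim P\geq2$.
\end{corollary}

\begin{proof}
We begin with the last statement. There is a piecewise linear map $r$ of $P$ onto the simple triod $Y$ with connected fibres. If $P$ is a tree, take the nearest point retraction onto a triod in $P$. If $\dim P=q\geq2$, take three disjoint $q$-simplices in the interior of a $q$-simplex of $P$. Send the complement of their interiors to the centre of $Y$. Map each of them, as a cone over its boundary, onto one leg by the cone coordinate.

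Subdivide $Y$ into edges of diameter less than $\delta$, and choose $\eta(v)\in r^{-1}(v)$ for each vertex $v$. For each edge $e$ the set $r^{-1}(e)$ is a compact connected polyhedron, so $\eta$ extends to a map of $e$ onto $r^{-1}(e)$. Then $\eta:Y\to P$ is onto, and $r\eta$ moves points by less than $\delta$. Hence the fibres of $\eta$ have diameter less than $2\delta$. If $\pi:X\to Y$ is onto with fibres of diameter less than $\varepsilon$, then by compactness the same is true of $\eta\pi$ for small $\delta$.

The remaining polyhedra are the point, the arc, and the graphs with a cycle. The arc is covered by \cite{Ham}. A graph $P$ with a cycle is $P$-like and retracts onto a circle, so it lacks the fixed point property.
\end{proof}

The continuum $X$ is acyclic in \v Cech homology. So in the pair $(\mathrm{Id}_X,h)$ the first map is Vietoris and the Lefschetz number is $1$, yet there is no coincidence. Thus the Lefschetz-type coincidence theorem for Vietoris maps (see \cite{Sav}) does not extend to $M$-like targets for any compact connected triangulated manifold $M$ of dimension at least $2$, the disk included.

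Two related questions are not settled here. Our maps depend on $n$, so we do not obtain two commuting self-maps of the triod without a coincidence \cite[Question 2]{HH}. Nor do we claim that $X$ embeds in the plane.

\section{Palindromes and Brushes.}\label{Brushes}

We turn to Theorem \ref{triod}. Fix a flexible system $S$ and its walk $w$. By (F1), $\bar ww\Rightarrow w\bar w$. So there is an even $d\geq2$ such that for all $k\geq d$ the relations in (F1) hold, and both $w\bar w$ and $\bar ww$ lead to trivial walks in $k$ steps.

The \emph{standard} walks are $w,\bar w,w\bar w,\bar ww$ and the trivial walks at the poles. By Lemma \ref{calc}(c), a product of standard walks is equivalent to a standard walk. A polar walk $p$ is \emph{$n$-tame} if for every $k\geq n$ there are standard walks $s,s'$ with
$$
s\Rightarrow_k p\Rightarrow_k s' .
$$

\begin{lemma}\label{tame}
(a) Standard walks are $d$-tame.

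(b) Reverses and products, with any number of factors, of $n$-tame walks are $n$-tame.

(c) If $p_0\to\dots\to p_M$ is a chain of polar walks and $p_0,p_M$ are $n$-tame, then every $p_i$ is $(n+M)$-tame.
\end{lemma}

\begin{proof}
Part (a) follows from (F1). For (b), reverse or concatenate the chains of length $k$. For (c), if $k\geq n+M$, there are standard $s,s'$ with $s\Rightarrow_{k-i}p_0$ and $p_M\Rightarrow_{k-M+i}s'$.
\end{proof}

A \emph{palindrome} is a loop of the form $x\bar x$. A \emph{loop along} a walk $y:[n]\to S$ is a walk $y\circ\varphi$, where $\varphi$ is a loop in $[n]$ at $0$. In particular, a palindrome is a loop along itself. A palindrome $P$ \emph{stores} $y$ if $P$ has an initial part $Qy$ with $Q$ a palindrome, possibly trivial.

\begin{lemma}\label{absorb}
Let $P$ be a palindrome.

(a) If a palindrome $Q$ is an initial part of $P$, then $QP\equiv P\equiv PQ$. In particular, $PP\equiv P$.

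(b) If $P$ stores $y$ and $\ell$ is a loop along $y$, then $P\ell P\equiv P$.
\end{lemma}

\begin{proof}
If $\ell'$ is a loop along $P$, then $\ell'P$ is a reparametrized copy of $P$. Taking $\ell'=Q$ gives $QP\equiv P$, and reversal gives $PQ\equiv P$. For (b), let $Qy$ be an initial part of $P$, with $Q$ a palindrome. Both $P$ and $Q\ell Q=Q\ell\bar Q$ are loops along $P$. Hence, using (a),
$$
P\ell P\equiv (P\,Q\ell Q)\,P\equiv P. \qedhere
$$
\end{proof}

\begin{definition}
Let $N\geq0$ be even. A \emph{brush} of depth $N$ is a sequence of palindromes $P_k$ at $a_k$, $k\geq0$, such that
\begin{description}
\item[(B1)] $P_k\to P_{k+1}$;
\item[(B2)] $P_{k+2}$ is an initial part of $P_k$;
\item[(B3)] $P_2\equiv P_0$;
\item[(B4)] $P_k$ is trivial for $k\geq N$.
\end{description}
\end{definition}

The loop $P_0$ has two possible futures. It can persist, as $P_0\to P_1\to P_0\to\cdots$, or it can vanish in $N$ steps. By (B2), both futures consist of loops along $P_0$ and $P_1$, so they fit into two arcs. The trivial walks form the \emph{trivial brush}, of depth $0$.

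\begin{lemma}[Storage Lemma]\label{store}
Let $n$ be even and $M=2n+2d$. Let $y$ be an $n$-tame loop at $a_0$, and let $(P_k)$ be a brush of depth $N$. Then there is a brush $(P'_k)$ of depth $N+M$ such that
\begin{enumerate}
\item $P'_{k+M}=P_k$ for all $k\geq0$;
\item $P'_0$ stores $y$;
\item each $P'_k$ is a product of terms $P_j$ and of $(M+d)$-tame loops.
\end{enumerate}
\end{lemma}

\begin{proof}
There are standard loops $s,s'$ at $a_0$ with
$$
s\Rightarrow_d s\Rightarrow_n y\Rightarrow_n s'\Rightarrow_d\text{a trivial walk}.
$$
This is a chain $y_0\to\dots\to y_M$ of loops $y_k$ at $a_k$, in which $y_0=y_d$, $y_{d+n}=y$, and $y_M$ is trivial. All its terms are $(M+d)$-tame by Lemma \ref{tame}. Define $P'_k$ for $k\geq M$ by (1), and then, by downward recursion,
$$
P'_k=P'_{k+2}\,y_k\,\bar y_k\,P'_{k+2},\qquad 0\leq k<M .
$$
These are palindromes, and (B2), (B4) and (3) are clear. For $k<M$, the palindrome $P'_k$ stores $y_k$. By (B2), so does every $P'_j$ with $j\leq k$ of the same parity. This gives (2). It also shows that $P'_2$ stores $y_d=y_0$, so
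$$
P'_0=P'_2\,y_0\bar y_0\,P'_2\equiv P'_2
$$
by Lemma \ref{absorb}(b). This is (B3).

Property (B1) holds for $k\geq M$. For $k=M-1$, since $y_M$ is trivial,
$$
P'_{M-1}=P_1\,y_{M-1}\bar y_{M-1}\,P_1\to P_2P_2\equiv P_2\equiv P_0=P'_M .
$$
For $k\leq M-2$ it follows by downward induction from $P'_{k+2}\to P'_{k+3}$ and $y_k\to y_{k+1}$.
\end{proof}

It is essential that $M$ depends on the tameness of $y$ and not on its length.

\section{Two Legs and a Ray.}\label{Ray}

Fix a chain of polar walks $w=w_0\to w_1\to\dots\to w_d=w$ and extend it periodically. The walk $w_i$ goes from $a_i$ to $a_{i+1}$ and is $2d$-tame. So $w_1w_2w_3\cdots$ is a ray which the relation $\to$ pushes along itself. We now attach to it two legs which $\to$ interchanges.

\begin{lemma}\label{lambda}
There are an even $m\geq4$ and a chain
$$
\lambda_0\to\lambda_1\to\dots\to\lambda_m=w_0w_1
$$
of loops $\lambda_k$ at $a_k$ such that $\lambda_0=\lambda_2$ is a palindrome. For some even $n_1$, all $\lambda_k$ and all $w_i$ are $n_1$-tame.
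\end{lemma}

\begin{proof}
Apply Lemma \ref{store} to $y=w\bar w$ and the trivial brush. We get a brush $(P_k)$ of even depth $M\geq d$ such that $P_0$ stores $w\bar w$ and is $(M+d)$-tame. The required chain is
$$
P_0\to P_1\to P_0\equiv P_0\,w\bar w\,P_0\Rightarrow_M w\bar w\Rightarrow_{d+2}w_0w_1 .
$$
In the step of length $M$, both copies of $P_0$ vanish while $w\Rightarrow_Mw$. In the last step we use $w\Rightarrow_{d+2}w_0$ for the first factor and $\bar w\Rightarrow_{d+1}w\to w_1$ for the second. Tameness follows from Lemma \ref{tame}.
\end{proof}

For $j\geq0$ and $0\leq k\leq m+1$ define a walk $t_{k,j}$ from $a_k$ to $a_{j+1}$ by
$$
t_{m+1,j}=w_1\cdots w_j,\qquad t_{m,j}=w_0w_1\cdots w_j,\qquad
t_{k,j}=\lambda_k\,t_{k+2,j}\quad(k<m).
$$
Here $t_{m+1,0}$ is the trivial walk at $a_1$. We have
\begin{equation}\label{tarrow}
t_{k,j}\to t_{k+1,j+1},\qquad 0\leq k\leq m .
\end{equation}
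This is clear for $k=m$. For $k=m-1$ it reads
$$
\lambda_{m-1}\,w_1\cdots w_j\to (w_0w_1)\,w_2\cdots w_{j+1},
$$
and for smaller $k$ it follows by downward induction. Put
$$
u_j=t_{0,j},\qquad v_j=t_{1,j},\qquad c_j=u_j\bar v_j .
$$
Since $\lambda_0\lambda_2\equiv\lambda_2$, we have $t_{2,j}\equiv t_{0,j}$. Hence \eqref{tarrow} gives
\begin{equation}\label{uvarrow}
u_j\to v_{j+1},\qquad v_j\to u_{j+1},\qquad c_j\to\bar c_{j+1}.
\end{equation}
The two legs are $u_0$ and $v_0$, and
$$
u_j=u_0\,w_1\cdots w_j,\qquad v_j=v_0\,w_1\cdots w_j .
$$
Thus $c_j$ goes from $a_0$ to $a_1$ by one leg, an excursion along the first $j$ pieces of the ray, and the other leg. Under \eqref{uvarrow} the excursion keeps growing, while a finite triod can contain only a bounded part of the ray. The brushes will allow us to exchange a long excursion for a short one.

\section{The Triod and Theorem \ref{triod}.}\label{TheTriod}

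\subsection{Construction.}
With $d$, $m$ and $n_1$ as above, define successively
$$
M_1=2n_1+2d,\qquad n_2=M_1+d,\qquad M_2=2n_2+2d,
$$
$$
N=M_1+M_2,\qquad L=N+m+1,\qquad J=2L+1 .
$$
The numbers $M_1,n_2,M_2,N$ are even, and $L$ is odd.

By Lemma \ref{tame}(b), the loop $u_J\bar u_J$ is $n_1$-tame. Apply Lemma \ref{store} to this loop and the trivial brush. We get a brush $(D_k)$ of depth $M_1$, with $n_2$-tame terms, such that
\begin{equation}\label{Dstores}
D_0\text{ stores }u_J .
\end{equation}
The walk $c_0$ is $n_1$-tame, so the palindrome $c_0D_1\bar c_0$ at $a_0$ is $n_2$-tame. Apply Lemma \ref{store} to this palindrome and the brush $(D_k)$. We get a brush $(E_k)$ of depth $N$ such that $E_{k+M_2}=D_k$ and $E_0$ stores $c_0D_1\bar c_0$. By (B2) and Lemma \ref{absorb}, for $e=0,1$,
\begin{equation}\label{Eabsorbs}
D_eE_e\equiv E_eD_e\equiv E_eE_e\equiv E_e,\qquad
E_0\equiv E_0\,c_0D_1\bar c_0\,E_0 .
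\end{equation}

The three walks
$$
\bar u_0E_0,\qquad \bar v_0E_1,\qquad w_1\cdots w_J
$$
start at $a_1$. None of them is trivial. This is clear for the first and the third. The second contains $\bar\lambda_{m-1}$, and if $\lambda_{m-1}$ were trivial, then $\lambda_{m-1}\to w_0w_1$ would give $a_1\to a_1$.

Let $T$ be the triod obtained by joining the domains of these three walks at their initial vertices. Let $\iota:T\to S$ be the simplicial map given by the walks, and define
$$
x\to y\text{ in }T\iff\iota(x)\to\iota(y)\text{ in }S .
$$
The poles of $T$ are the vertex $z_0$ between $\bar u_0$ and $E_0$ and the vertex $z_1$ between $\bar v_0$ and $E_1$. Then $\iota(z_e)=a_e$, so $T$ is a system. It remains to prove that $T$ is flexible.

\subsection{Liftable Walks.}
For walks $p,q$ in $T$, the definition gives
\begin{equation}\label{pullback}
p\to q\iff \iota\circ p\to\iota\circ q .
\end{equation}
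Call a walk in $S$ \emph{liftable} if it equals $\iota\circ p$ for a polar walk $p$ in $T$. Since $\iota$ is a bijection on the poles, reverses and products of liftable walks are liftable.

Each $E_k$, and hence each $D_k$, is liftable, because it is a loop along $E_0$ or $E_1$ by (B2). Next, $t_{k,0}$ is a terminal part of $u_0$ for even $k$ and of $v_0$ for odd $k$. Therefore, for $0\leq k\leq m+1$ and $0\leq j\leq J$, the walk $t_{k,j}$ is the image of the path in $T$ from a vertex $z_k$, depending only on $k$, to a vertex $o_j$ of the third leg, depending only on $j$. Here $z_0,z_1$ are the poles. It follows that, for $0\leq i,j\leq J$, the walks
\begin{equation}\label{liftable}
c_j,\qquad u_i\,\bar t_{k,i}\,t_{k,j}\,\bar u_j,\qquad v_i\,\bar t_{k,i}\,t_{k,j}\,\bar v_j
\end{equation}
are liftable.

For polar walks in $S$ and $k\geq 1$, write $p\rightsquigarrow_kq$ if there is a chain of liftable walks $p_0\to\dots\to p_k$ with $p_0\equiv p$ and $p_k\equiv q$. By Lemma \ref{calc}, such chains can be reversed, multiplied term by term, and followed by one another. By \eqref{pullback}, for polar walks $p,q$ in $T$,
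\begin{equation}\label{transfer}
\iota\circ p\rightsquigarrow_k\iota\circ q\quad\text{implies}\quad p\Rightarrow_kq\text{ in }T .
\end{equation}
Indeed, any polar lifts of the intermediate terms will do. From the properties of brushes and \eqref{uvarrow} we have
\begin{equation}\label{moves}
\begin{gathered}
E_0\rightsquigarrow_1E_1\rightsquigarrow_1E_0,\qquad
D_0\rightsquigarrow_1D_1\rightsquigarrow_1D_0,\\
E_0\rightsquigarrow_N\text{a trivial walk},\qquad
c_j\rightsquigarrow_1\bar c_{j+1}\quad(0\leq j<J).
\end{gathered}
\end{equation}

The next lemma cancels two excursions even when their lengths differ.

\begin{lemma}[Cancellation Lemma]\label{cancel}
If $0\leq i,j\leq L+1$, then
$$
D_1\,\bar c_i\,E_0\,c_j\,D_1\rightsquigarrow_LD_0 .
$$
\end{lemma}

\begin{proof}
For $0\leq k\leq m+1$ put $i_k=i+N+k$ and $j_k=j+N+k$. These numbers are at most $2L+1=J$. Since $N$ is even, letting $E_0$ vanish gives
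$$
\bar c_i\,E_0\,c_j\rightsquigarrow_N\bar c_{i_0}\,c_{j_0}.
$$
Now we move the turning point in the middle of this walk along the legs until it reaches the centre of the triod. Put
$$
\ell_k=
\begin{cases}
v_{i_k}\,\bar t_{k,i_k}\,t_{k,j_k}\,\bar v_{j_k}, & k\text{ even},\\
u_{i_k}\,\bar t_{k,i_k}\,t_{k,j_k}\,\bar u_{j_k}, & k\text{ odd}.
\end{cases}
$$
Then $\ell_0=\bar c_{i_0}c_{j_0}$. Each $\ell_k$ is liftable by \eqref{liftable}, and $\ell_k\to\ell_{k+1}$ for $k\leq m$ by \eqref{tarrow} and \eqref{uvarrow}. Let the two outer factors alternate between $D_1$ and $D_0$. As $L=N+m+1$ is odd, we obtain
$$
D_1\,\bar c_i\,E_0\,c_j\,D_1\rightsquigarrow_LD_0\,\ell_{m+1}\,D_0 .
$$
Write $\rho=w_1\cdots w_{i+L}$ and $\sigma=w_1\cdots w_{j+L}$. Since $m+1$ is odd,
$$
\ell_{m+1}=u_0\,\rho\,\bar\rho\,\sigma\,\bar\sigma\,\bar u_0 .
$$
This is a loop along $u_J$. So $D_0\ell_{m+1}D_0\equiv D_0$ by \eqref{Dstores} and Lemma \ref{absorb}(b).
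\end{proof}

\subsection{Flexibility.}

\begin{proof}[Proof of Theorem \ref{triod}]
For $0\leq j\leq J$ consider the liftable walk
$$
W_j=E_0\,c_j\,E_1
$$
from $a_0$ to $a_1$. By \eqref{moves}, $W_j\rightsquigarrow_1\overline{W}_{j+1}$ for $j<J$. For $j\leq L+1$, we use \eqref{Eabsorbs}, Lemma \ref{cancel} and \eqref{moves} to get
\begin{align*}
W_j&\equiv E_0\,c_0\,\bigl(D_1\,\bar c_0\,E_0\,c_j\,D_1\bigr)\,E_1\\
&\rightsquigarrow_LE_1\,\bar c_L\,D_0\,E_0\equiv\overline{W}_L .
\end{align*}
The result does not depend on $j$. Taking $j=L$, and then $j=L+1$ with all walks reversed, we find
$$
W_L\rightsquigarrow_L\overline{W}_L,\qquad\qquad
W_L\rightsquigarrow_1\overline{W}_{L+1}\rightsquigarrow_LW_L .
$$
Let $W$ be a polar lift of $W_L$. It goes from $z_0$ to $z_1$, and by \eqref{transfer},
$$
W\Rightarrow_L\overline{W},\qquad W\Rightarrow_{L+1}W\qquad\text{in }T .
$$
Every large integer is a sum of copies of $L$ and $L+1$. It is odd exactly when $L$ is used an odd number of times. Hence $W$ satisfies (F1).

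Finally, by \eqref{Eabsorbs}, Lemma \ref{cancel} and \eqref{moves} again,
\begin{align*}
W_L\overline{W}_L&\rightsquigarrow_L\overline{W}_LW_L
\equiv E_1\,\bigl(D_1\,\bar c_L\,E_0\,c_L\,D_1\bigr)\,E_1\\
&\rightsquigarrow_LE_0\,D_0\,E_0\equiv E_0\rightsquigarrow_N\text{a trivial walk}.
\end{align*}
By \eqref{transfer}, $W$ satisfies (F2). So $T$ is flexible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bel} D. P. Bellamy, \emph{A tree-like continuum without the fixed-point property}, Houston J. Math. 6 (1980), 1--13.

\bibitem{Bing} R. H. Bing, \emph{The elusive fixed point property}, Amer. Math. Monthly 76 (1969), 119--132.

\bibitem{FM} J. B. Fugate and L. Mohler, \emph{A note on fixed points in tree-like continua}, Topology Proc. 2 (1977), 457--460.

\bibitem{GPY} J. E. Goodman, J. Pach and C. K. Yap, \emph{Mountain climbing, ladder moving, and the ring-width of a polygon}, Amer. Math. Monthly 96 (1989), 494--510.

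\bibitem{Hag} C. L. Hagopian, \emph{An update on the elusive fixed-point property}, in: Open Problems in Topology II, Elsevier, 2007, 263--277.

\bibitem{Ham} O. H. Hamilton, \emph{A fixed point theorem for pseudo-arcs and certain other metric continua}, Proc. Amer. Math. Soc. 2 (1951), 173--174.

\bibitem{HH} R. Hern\'andez-Guti\'errez and L. C. Hoehn, \emph{A fixed-point-free map of a tree-like continuum induced by bounded valence maps on trees}, Colloq. Math. 151 (2018); arXiv:1608.08094.

\bibitem{Hol} W. Holszty\'nski, \emph{Universal mappings and fixed point theorems}, Bull. Acad. Polon. Sci. 15 (1967), 433--438.

\bibitem{Homma} T. Homma, \emph{A theorem on continuous functions}, K\=odai Math. Sem. Rep. 4 (1952), 13--16.

\bibitem{Lew} W. Lewis, \emph{Continuum theory problems}, Topology Proc. 8 (1983), 361--394.

\bibitem{M1} M. M. Marsh, \emph{A fixed point theorem for inverse limits of fans}, Proc. Amer. Math. Soc. 91 (1984), 139--142.

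\bibitem{M2} M. M. Marsh, \emph{$u$-mappings on trees}, Pacific J. Math. 127 (1987), 373--387.

\bibitem{Minc} P. Minc, \emph{A hereditarily indecomposable tree-like continuum without the fixed point property}, Trans. Amer. Math. Soc. 352 (2000), 643--654.

\bibitem{OR1} L. G. Oversteegen and J. T. Rogers, Jr., \emph{An inverse limit description of an atriodic tree-like continuum and an induced map without a fixed point}, Houston J. Math. 6 (1980), 549--564.

\bibitem{OR2} L. G. Oversteegen and J. T. Rogers, Jr., \emph{Fixed-point-free maps on tree-like continua}, Topology Appl. 13 (1982), 85--95.

\bibitem{Pearl} E. Pearl (ed.), \emph{Problems from Topology Proceedings}, 2003, arXiv:math/0312456.

\bibitem{Pel} A. Pel\'aez, \emph{On the fixed point property for inverse limits of fans}, Glas. Mat. 42 (2007), no. 2.

\bibitem{Sav} P. Saveliev, \emph{A Lefschetz-type coincidence theorem}, Fund. Math. 162 (1999), 65--89.

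\bibitem{Tem} F. Temur, \emph{A counterexample to Horn's coincidence conjecture}, 2026, arXiv:2609.06247.

\bibitem{Zim} A. I. Zimin, \emph{Blocking sets of terms}, Math. USSR-Sb. 47 (1984), 353--364.

\end{thebibliography}

\end{document}
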